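\documentclass{llncs}

\usepackage{amsmath,amssymb}

\title{Unbordered Factors of Digit-Sum Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We determine the lengths of the unbordered factors of every aperiodic
weighted digit-sum sequence, in any mixed-radix numeration system and over
any finite abelian group. This extends a machine-proved theorem about the
Thue-Morse sequence to an uncountable family, with a proof that needs no
machine. In particular, the sum of the base-$k$ digits, taken modulo $m$,
has unbordered factors of all lengths if and only if $m>k$ or
$m\nmid 2(k-1)$. In the other cases we describe the missing lengths
explicitly.
\end{abstract}

\section{Introduction}
\label{intro}

The decision procedure for automatic sequences handles one sequence at a
time. Here we take a question that it settled for a single sequence, and
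answer it for a whole family, most of whose members are not automatic.

A {\it border} of a word $w$ is a nonempty word, shorter than $w$, that is
both a prefix and a suffix of $w$. A word with no border is
{\it unbordered}. We say that a length $n\ge1$ is {\it missing} from an
infinite sequence if the sequence has no unbordered factor of length $n$.

For $k,m\ge2$, the {\it generalized Thue-Morse sequence} ${\bf t}_{k,m}$ has
as its $n$'th term the sum of the base-$k$ digits of $n$, modulo $m$. For
example, ${\bf t}={\bf t}_{2,2}={\tt 01101001}\cdots$ is the Thue-Morse
sequence.

Currie and Saari \cite{CS} showed that every length missing from $\bf t$ is
congruent to $1$ modulo $6$, and asked for the exact set. Charlier et al.\
\cite{CRS} proved that the missing lengths of a $k$-automatic sequence form
an effectively $k$-automatic set. By running this construction on a
computer, Henshall and Shallit \cite{HS} (with Go\v{c} in the published
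version) found that $n$ is missing from $\bf t$ exactly when its binary
representation lies in $1(01^*0)^*10^*1$. They also treated the
Rudin-Shapiro and paperfolding sequences.

Later, Go\v{c}, Mousavi, and Shallit \cite{GMS} counted the unbordered
factors of $\bf t$, again by machine, and showed by hand that the
generalized period-doubling sequences have exactly two of each length.
Heuberger et al.\ \cite{HKL} analyzed the count for $\bf t$ asymptotically,
and Hendel \cite{H} considered a family of binary pattern sequences. We know
of no earlier classification for the family ${\bf t}_{k,m}$.

We work with a larger class. Fix {\it radices} $k_0,k_1,\ldots\ge2$, and put
$q_i=k_0\cdots k_{i-1}$. Every $n\ge0$ is uniquely $\sum_i c_iq_i$ with
digits $0\le c_i<k_i$. Given {\it weights} $g_0,g_1,\ldots$ in a finite
abelian group $G$, the {\it weighted digit-sum sequence} $\bf a$ is defined by
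$$ {\bf a}[n]=\sum_i c_ig_i .$$
This class contains
\begin{itemize}
\item all the sequences ${\bf t}_{k,m}$;
\item the uncountably many Kakutani sequences ($k_i=2$ and $G=\mathbb Z_2$);
\item alternating digit sums and factorial-base digit sums, modulo $m$;
\item the exponent of a given prime in $n!$, modulo $m$.
\end{itemize}
Theorem~\ref{main} gives the missing lengths of every aperiodic member of the
class, and Theorem~\ref{gtm} works out the answer for ${\bf t}_{k,m}$. In
\S~\ref{more} we estimate the number of missing lengths, and decide for which
$k$ and $m$ the linear growth found in \cite{GMS} persists.

\section{The lifting procedure}
\label{lift}

We build factors by applying a morphism and trimming the ends, an idea used
for unbordered factors in \cite{CS,GMS}. For ${\bf t}_{k,m}$, the two
synchronization facts we need (a run meets at most two blocks, and a
misaligned border is a run) are due to Blondin-Mass\'e et al.\ \cite{BBGL}.
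What we add is an exact rule for when lifting creates a border of length at
least $2$.

Define the {\it jumps} $\gamma_i=k_ig_i-g_{i+1}$. If $\gamma_i=0$, then
positions $i$ and $i+1$ can be merged into one position, with radix
$k_ik_{i+1}$, weight $g_i$, and jump $\gamma_{i+1}$, without changing
$\bf a$. If $\gamma_i=0$ for all $i\ge H$, then
${\bf a}[q_Hn+r]=ng_H+{\bf a}[r]$ for $0\le r<q_H$, so $\bf a$ is periodic
and has only finitely many unbordered factors. Thus every aperiodic $\bf a$
has, after merging, a presentation in which
\begin{equation}
\gamma_i\ne0\quad\text{for all } i\ge0. \label{reduced}
\end{equation}
We assume (\ref{reduced}) from now on.

Put ${\bf a}_i[n]={\bf a}[q_in]$. Then ${\bf a}_i=\sigma_i({\bf a}_{i+1})$,
where the morphism $\sigma_i$ sends a letter $a$ to the {\it block}
$$ a,\ a+g_i,\ \ldots,\ a+(k_i-1)g_i .$$
A {\it word of level $i$} is a factor $w$ of ${\bf a}_i$ with $|w|\ge2$. Its
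{\it span} is $N(w)=|w|-1$, and its {\it drift} $d(w)$ is its last letter
minus its first. It is {\it good} if it has no border of length at least
$2$. So $w$ is unbordered if and only if it is good and $d(w)\ne0$.

A {\it pair} is a word $ab$ of length $2$. At level $i$, its {\it defect} is
$g_i-(b-a)$. A pair with nonzero defect is a {\it break}, and a word
containing no break is a {\it run}. A pair inside a block has defect $0$. A
pair $ab$ of level $i+1$ and defect $\Delta$ produces the defect
$\Delta+\gamma_i$ at the boundary between $\sigma_i(a)$ and $\sigma_i(b)$.
Hence the defects that occur at level $i$ are exactly
\begin{equation}
0,\quad \gamma_i,\quad \gamma_i+\gamma_{i+1},\quad
\gamma_i+\gamma_{i+1}+\gamma_{i+2},\quad\ldots \label{defects}
\end{equation}
At level $i+1$ we call the defect $-\gamma_i$ {\it critical}; it is the only
one that does not produce a break. A {\it critical pair} is a pair with this
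defect.

The {\it ends} of a word are the defects of its first and last pairs. A word
is {\it plain} if both ends are $0$, {\it skew} if its ends differ, and
{\it open} if at least one end is not critical. At levels $\ge1$, plain words
and skew words are open.

In the rest of this section we write $k,g,\gamma$ for $k_i,g_i,\gamma_i$. Let
$w'$ have level $i+1$, and let $1\le\alpha,\beta\le k$. The {\it child}
$w=w'(\alpha,\beta)$ is obtained from $\sigma_i(w')$ by keeping only the last
$\alpha$ letters of the first block and the first $\beta$ letters of the last
block. We call $w'$ a {\it parent} of $w$, and $e=\alpha+\beta-k-1$ the
{\it parameter}. Then $|e|\le k-1$, and
\begin{equation}
N(w)=kN(w')+e,\qquad d(w)=d(w')+eg. \label{child}
\end{equation}
The left end of $w$ is $0$ if $\alpha>1$, and is the left end of $w'$ plus
$\gamma$ if $\alpha=1$. The right end depends on $\beta$ in the same way.

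\begin{lemma}
\label{runs}
\begin{itemize}
\item[(a)] A child is a run if and only if its parent is a critical pair.
The children of a critical pair have all the spans $1,\ldots,2k-1$.
\item[(b)] A word of level $i$ that is not a run equals $w'(\alpha,\beta)$ for
a unique triple $w',\alpha,\beta$.
\item[(c)] A run of level $i$ has span $N\le 2k-1$. It is good if and only if
$jg\ne0$ for $1\le j<N$.
\end{itemize}
\end{lemma}

\begin{proof}
Breaks occur only at block boundaries, so at every level one of any two
consecutive pairs has defect $0$. Since $\gamma\ne0$, one of any two
consecutive block boundaries in ${\bf a}_i$ is a break. This gives (a) and the
bound in (c). A word containing a break meets at least two blocks. The
position of the break determines $\alpha$ and $\beta$, and a block is
determined by any one of its letters together with the offset of that letter.
This gives (b). Finally, for $1\le j<N$, a run of span $N$ has a border of
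length $N+1-j$ exactly when $jg=0$.
\qed
\end{proof}

\begin{lemma}
\label{rule}
Suppose $w=w'(\alpha,\beta)$ is not a run. Let $A=\alpha+k$ if the left end of
$w'$ is critical, and $A=\alpha$ otherwise. Define $B$ likewise from $\beta$
and the right end. Then $w$ is good if and only if $w'$ is good and
$$ d(w)\ne jg\quad\text{for } 1\le j<\min(A,B).$$
\end{lemma}

\begin{proof}
If the left end of $w'$ is not critical, the first block boundary in $w$ is a
break. If it is critical, then $|w'|\ge3$, the first boundary is not a break,
and the second one is. So $A$ is the length of the longest prefix of $w$
without a break, and similarly $B$ is the length of the longest such suffix.
Two runs of equal length coincide when their last letters do. Hence $w$ has a
border of length $\ell\ge2$ that is a run if and only if
$\ell\le\min(A,B)$ and $d(w)=(\ell-1)g$.

Now suppose a border of $w$ contains a break. Its prefix and suffix
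occurrences both place this break at a block boundary, so they are aligned in
the same way with the blocks. They therefore meet the same sequence of at
least two blocks, and $w'$ is not good. Conversely, a border of $w'$ of length
$\ell\ge2$ gives a border of $w$ of length $k(\ell-2)+\alpha+\beta\ge2$.
\qed
\end{proof}

\begin{lemma}
\label{moves}
Let $w'$ be a good word of level $i+1$ and drift $d$.
\begin{itemize}
\item[(a)] If $w'$ is open and $1-k\le e\le0$, then $w'$ has a good child with
parameter $e$. If $e>1-k$ or $w'$ is skew, this child can be taken to be skew.
\item[(b)] Let $0<e<k$. Every child with parameter $e$ is plain. If one of them
is good and is not a run, then $d+jg\ne0$ for $0\le j<e$. Conversely, if this
condition holds and $w'$ is open, then one of them is good.
\item[(c)] Suppose $|w'|\ge3$ and both ends of $w'$ are critical. Then every
child is plain, and a good child $w$ satisfies
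$d(w)\notin\{g,2g,\ldots,kg\}$. Conversely, if
$d\notin\{g,2g,\ldots,kg\}$, there is a good child with parameter $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{rule}. When $w'$ is open, none of its children is a run,
and by symmetry we may assume that its left end is not critical.

(a) Take $\alpha=1$ and $\beta=k+e$. Then $A=1$, so the child is good. Its left
end is nonzero. If $e>1-k$, its right end is $0$. If $e=1-k$, both ends of $w'$
have been increased by $\gamma$.

(b) We have $\min(A,B)\ge\min(\alpha,\beta)\ge e+1\ge2$. If $w'$ is open, then
$(\alpha,\beta)=(e+1,k)$ gives $\min(A,B)=e+1$. The stated condition says that
$d+eg\notin\{g,\ldots,eg\}$.

(c) Both ends become $0$, whatever $\alpha$ and $\beta$ are. Also
$\min(A,B)\ge k+1$, with equality for $(\alpha,\beta)=(1,k)$.
\qed
\end{proof}

\section{Missing lengths}
\label{borders}

The lengths $1$ and $2$ are never missing, since $\bf a$ is not constant by
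(\ref{defects}). Fix $n\ge3$, and let
$$ z=c_{h-1}\cdots c_1c_0,\qquad c_{h-1}\ne0, $$
be the representation of $n-2$, most significant digit first. A factor $y$ of
$z$ is always considered together with the positions it occupies. Summing over
those positions, put
$$ s(y)=\sum c_ig_i,\qquad \Gamma(y)=\sum\gamma_i,\qquad
\tau(y)=s(y)-\Gamma(y).$$
The digit $c_i$ is {\it maximal} if $c_i=k_i-1$. A factor of $z$ is {\it null}
if it has the form $0^jc$, where $c$ is any digit, and $\Gamma(0^jc)=0$. By
(\ref{reduced}) this forces $j\ge1$.

For a prefix $py$ of $z$, define a walk $W(p,y)$ in $G$ as follows. It starts
at $\tau(p)$ and reads $y$ from left to right. On the digit $c_i$ it makes
$c_i$ moves, each of which adds $g_i$. Thus it finishes at $\tau(p)+s(y)$. The
walk is {\it clear} if none of its points is $0$, where the starting point is
disregarded if $p$ is empty.

A {\it switch} is a factorization $z=puxv$ such that
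\begin{itemize}
\item[(S1)] $p$ is empty or ends in a nonzero digit; and if $p$ is the
one-digit word $1$ and $\gamma_{h-1}+\gamma_{h-2}=0$, then $g_{h-2}$ has order
at least $k_{h-2}$;
\item[(S2)] $\Gamma(u)\ne0$, and either the last digit of $u$ is not maximal or
$|pu|=1$;
\item[(S3)] $x$ is a concatenation of zero or more null factors;
\item[(S4)] $W(p,ux)$ is clear;
\item[(S5)] no prefix of $v$ is null.
\end{itemize}

\begin{theorem}
\label{main}
Let $\bf a$ be a weighted digit-sum sequence satisfying (\ref{reduced}). The
length $n\ge3$ is missing from $\bf a$ if and only if all of the following
hold:
\begin{itemize}
\item[(A)] $\gamma_i+\gamma_{i+1}=0$ for all $i\ge h-1$;
\item[(B)] $g_0+\tau(z)=0$;
\item[(C)] $z$ has no switch.
\end{itemize}
In particular, if $\gamma_i+\gamma_{i+1}\ne0$ for infinitely many $i$, then no
length is missing.
\end{theorem}

\begin{proof}
For $0\le i\le h$, let $z_i=c_{h-1}\cdots c_i$ and
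$M_i=\lfloor (n-2)/q_i\rfloor$. Thus $z_h$ is empty, $M_h=0$, and
$M_i=k_iM_{i+1}+c_i$. A word of level $i$ is {\it low} if its span is $M_i$,
and {\it high} if its span is $M_i+1$. The factors of $\bf a$ of length $n$ are
the high words of level $0$.

By (\ref{child}), a parent of a low or high word of level $i<h$ is again low or
high, and the parameter is as follows.
$$
\begin{array}{l|cc}
 & \ \text{low child}\ & \ \text{high child}\ \\ \hline
\text{low parent} & c_i & c_i+1\\
\text{high parent}\ & c_i-k_i & c_i+1-k_i
\end{array}
$$
Define the {\it twist} of a high word $w$ of level $i$ to be
$d(w)-g_i-\tau(z_i)$. We record four facts, all of which follow from
(\ref{child}) and $k_ig_i=g_{i+1}+\gamma_i$.
\begin{itemize}
\item[(F1)] A high child of a high word has the same twist as its parent. A low
child, at level $i$, of a high word of twist $0$ has drift $\tau(z_i)$.
\item[(F2)] Suppose $z_{i+1}=py$, and a low word of level $i+1$ has drift
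$\tau(p)+s(y)$. Then its low children have drift $\tau(p)+s(yc_i)$, and its
high children have twist $\Gamma(yc_i)$.
\item[(F3)] Suppose $z_{i+1}=py0^j$ and $0^jc_i$ is null. Then a high word of
level $i+1$ and twist $\Gamma(y)$ has drift $P+k_ig_i$, where
$P=\tau(p)+s(y)$ is the last point of $W(p,y)$.
\item[(F4)] If $z_{h-1}=1$ and $\gamma_{h-1}+\gamma_{h-2}=0$, then
$\tau(z_{h-1})=k_{h-2}g_{h-2}$.
\end{itemize}
The argument has three stages.

\medskip
\noindent{\bf Stage 1: conditions (A) and (B).}

Take a pair of level $h$ whose defect $\Delta$ is not critical. It is good,
open, and high, with twist $-\Delta$. Apply Lemma~\ref{moves}(a) with the
parameters $c_i+1-k_i$ for $i=h-1,\ldots,0$. As $c_{h-1}\ne0$, we obtain a
good, skew, high word of twist $-\Delta$ at every level below $h$.

We can always take $\Delta=0$. The resulting factor of length $n$ has drift
$g_0+\tau(z)$, so it is unbordered unless (B) holds.

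Consecutive terms of (\ref{defects}) are distinct. Hence the defects at level
$h$ all lie in $\{0,-\gamma_{h-1}\}$ if and only if they alternate between these
two values, which is condition (A). If (A) fails, we can therefore take some
$\Delta\ne0$ as well. We get two good factors of length $n$ with different
drifts, and one of them is unbordered.

From now on assume (A) and (B). Then $\bf a$ has an unbordered factor of length
$n$ if and only if there is a good high word of level $0$ with nonzero twist.
We show that this happens if and only if $z$ has a switch.

\medskip
\noindent{\bf Stage 2: from a switch to a word.}

Let $z=puxv$ be a switch. A null factor with a proper null prefix splits into
two null factors, so we may assume that those making up $x$ have no proper null
prefix. If one of them ends in a nonmaximal digit, we move it and all the
earlier ones into $u$; this leaves $\Gamma(u)$ unchanged. So we may also assume
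that each ends in a maximal digit. We now follow the digits of $z$, building a
good word at each level.

{\it Starting.} Suppose $p$ is empty. By (A) there is a critical pair at level
$h$, so at level $h-1$ there are runs of spans $c_{h-1}$ and $c_{h-1}+1$. Both
are good, by (S4) and Lemma~\ref{runs}(c). If $|u|=1$, take the second; it is
plain and high, with twist $\Gamma(u)$. Otherwise take the first; it is plain
and low, with drift $s(z_{h-1})$.

Suppose instead that $p=z_i$ with $i<h$. Apply Lemma~\ref{moves}(a), with
parameter $c_i-k_i$, to the word of level $i+1$ and twist $0$ from Stage 1. This
gives a good low word of drift $\tau(p)$. It is skew unless $p=1$, in which case
it is a pair of defect $\gamma_{h-1}$. So it is open unless $p=1$ and
$\gamma_{h-1}+\gamma_{h-2}=0$.

{\it Reading $u$.} For the digits $c_i$ of $u$ not yet read, use the parameter
$c_i$, except that for the last one use $c_i+1$. This is at most $k_i-1$ by
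(S2). By (F2), the drift of each low word is the current point of $W(p,u)$. So
(S4) and Lemma~\ref{moves}(a),(b) supply at each step a good child that is skew
or plain. The exceptional case $p=1$, $\gamma_{h-1}+\gamma_{h-2}=0$ needs a
separate argument for its first step. There the child with parameter $e$ is a
run of span $k_{h-2}+e$. It is good, because $jg_{h-2}\ne0$ for
$1\le j<k_{h-2}$ by (S1), and for $k_{h-2}\le j<k_{h-2}+e$ by (F4) and (S4).

In all cases, after reading $pu$ we have a good, plain, high word of twist
$\Gamma(u)$. All later words will be high, so by (F1) they keep this twist.

{\it Reading zeros.} Suppose we have a good, plain, high word, and the next
digits are $0^jc_i$, where $j\ge0$ and no prefix of $0^j$ is null. Each zero
requires $\alpha=\beta=1$. So after $l$ zeros both ends equal $\Gamma(0^l)$, and
they are critical exactly when these zeros and the next digit form a null
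factor. Hence Lemma~\ref{moves}(a) carries us through all $j$ zeros. The same
holds if $z$ ends after $0^j$.

{\it Reading $x$.} Let $0^jc_i$ be the next null factor in $x$, so that
$c_i=k_i-1$. After the zeros, our word has length at least $3$ and two critical
ends. By (F3) its drift is $P+k_ig_i$, where $P$ is the current point of the
walk. By (S4), none of $P,P+g_i,\ldots,P+(k_i-1)g_i$ is $0$. So
Lemma~\ref{moves}(c) gives a good plain child with parameter $0$, and this child
is high.

{\it Reading $v$.} By (S5) we can read the leading zeros of $v$. If a nonzero
digit follows, then (S5) shows that the current word is open, and
Lemma~\ref{moves}(a) gives a good, skew, high child. The same lemma then handles
all the remaining digits.

We arrive at a good high word of level $0$ with twist $\Gamma(u)\ne0$.

\medskip
\noindent{\bf Stage 3: from a word to a switch.}

Suppose $z$ has no switch, and let $w_0$ be a good high word of level $0$. Take
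successive parents $w_1,w_2,\ldots$, stopping as soon as we have a run $w_r$
(possibly $r=0$). All these words are good by Lemma~\ref{rule}. If the chain
reaches level $h$, then $w_h$ is a noncritical pair, and so has defect $0$ by
(A). Thus $r\le h$, and each $w_i$ is low or high. We prove the following by
downward induction on $i$.
\begin{itemize}
\item[(L)] If $w_i$ is low, then $z_i=py$, where $p$ satisfies (S1),
$d(w_i)=\tau(p)+s(y)$, and $W(p,y)$ is clear except possibly at its last point.
\item[(H)] If $w_i$ is high with nonzero twist, then $z_i=pux0^j$ for some
$j\ge0$, where (S1)--(S4) hold and no prefix of $0^j$ is null. Moreover, the
twist is $\Gamma(u)$, and both ends of $w_i$ equal $\Gamma(0^j)$.
\end{itemize}

First consider $w_r$. If $r=h$, it is high with twist $0$. If $r=h-1$, then
Lemma~\ref{runs}(c) gives (L) with $y=c_{h-1}$, or (H) with $u=c_{h-1}$, the
other factors being empty.

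If $r\le h-2$, then $k_rM_{r+1}\le N(w_r)\le2k_r-1$ forces $r=h-2$ and
$c_{h-1}=1$. The run has span $k_r+e$, where $e\in\{c_r,c_r+1\}$ and $e<k_r$.
It crosses a block boundary, so level $h-1$ has a critical pair. By (A) the only
nonzero defect at that level is $\gamma_{h-1}$, so
$\gamma_{h-1}+\gamma_{h-2}=0$. Since $w_r$ is good, $jg_r\ne0$ for
$1\le j<k_r+e$. Hence $p=1$ satisfies (S1), and (F4) gives (L) with $y=c_r$, or
(H) with $u=c_r$.

Now let $i<r$. There are three cases.

{\it Case 1: $w_{i+1}$ is low}, with $z_{i+1}=py$ as in (L). If $w_i$ is low,
then (F2) and Lemma~\ref{moves}(b) give (L) for $p$ and $yc_i$; when $c_i=0$ the
walk is unchanged. If $w_i$ is high, the parameter is $c_i+1$, so $c_i$ is not
maximal. By Lemma~\ref{moves}(b), $w_i$ is plain and $W(p,yc_i)$ is clear. The
twist is $\Gamma(yc_i)$. If this is nonzero, (H) holds with $u=yc_i$, $x$ empty,
and $j=0$.

{\it Case 2: $w_{i+1}$ is high with twist $0$.} If $w_i$ is high, it has twist
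$0$. If $w_i$ is low, then $c_i-k_i\ge1-k_i$, so $c_i\ne0$. We take $p=z_i$ and
$y$ empty, and use (F1). It remains to check (S1) when $p=1$. In that case $w_i$
is a pair of defect $\gamma_{h-1}$, and $i\ge1$ because $w_0$ is high. Its child
$w_{i-1}$ is not a run, so $\gamma_{h-1}+\gamma_{h-2}\ne0$.

{\it Case 3: $w_{i+1}$ is high with nonzero twist}, with $z_{i+1}=pux0^j$ as in
(H). Suppose $0^jc_i$ is not null. If $c_i\ne0$, then the part of $z$ after
$pux$ satisfies (S5), and we have a switch. So $c_i=0$. Then $w_i$ is high,
$\alpha=\beta=1$, and (H) holds with $j+1$ in place of $j$.

Suppose $0^jc_i$ is null. Then both ends of $w_{i+1}$ are critical. Let $P$ be
the last point of $W(p,ux)$. By (F3), $d(w_i)=P+bg_i$, where $b=c_i$ if $w_i$ is
low and $b=c_i+1$ if it is high. As $b\le k_i$, Lemma~\ref{moves}(c) shows that
$w_i$ is plain and that $P+lg_i\ne0$ for $0\le l<b$. This gives (L) with
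$y=ux0^jc_i$, or (H) with $x$ replaced by $x0^jc_i$ and $j$ by $0$.

This completes the induction. If $w_0$ had nonzero twist, (H) would give a
switch with $v=0^j$. So its twist is $0$.
\qed
\end{proof}

For ${\bf t}_{k,m}$ the criterion becomes much simpler. Let
$\Sigma_k=\{0,\ldots,k-1\}$. For $y\in\Sigma_k^*$, let $S(y)$ be the sum of its
digits, as an integer, and let $\delta(y)=(k-1)|y|-S(y)$. Define
$$
\rho(p)=\begin{cases}
m, & \text{if $p$ is empty;}\\
0, & \text{if $p=1$ or $p$ ends in $0$;}\\
\delta(p)\bmod m, & \text{otherwise.}
\end{cases}
$$

\begin{theorem}
\label{gtm}
Let $k,m\ge2$.
\begin{itemize}
\item[(a)] If $m>k$ or $m\nmid2(k-1)$, then no length is missing from
${\bf t}_{k,m}$.
\item[(b)] If $m\mid k-1$, then the missing lengths are those greater than $m$.
\item[(c)] In the remaining case, $n$ is missing if and only if $n\ge3$ and the
base-$k$ representation $z$ of $n-2$ satisfies $\delta(z)\equiv1\pmod m$ and has
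no factorization
\begin{equation}
z=puv\quad\text{with $|u|$ odd,}\quad S(u)<\rho(p),\quad v\notin0\Sigma_k^+ .
\label{fact}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If $m\mid k-1$, the $n$'th term is $n\bmod m$, which gives (b). Otherwise we
apply Theorem~\ref{main} with $G=\mathbb Z_m$, $g_i=1$, and $\gamma_i=k-1$.
Condition (A) says that $m\mid2(k-1)$, so we may assume this. Then
$\Gamma(y)\ne0$ exactly when $|y|$ is odd, and (S5) says that
$v\notin0\Sigma_k^+$. Since $\tau=-\delta$ in $\mathbb Z_m$, condition (B) says
that $\delta(z)\equiv1$. Condition (S4) says that $S(ux)<R(p)$, where $R(p)=m$
if $p$ is empty and $R(p)=\delta(p)\bmod m$ otherwise.

Suppose $m\le k$. No switch has $p=1$, since (S1) would force $m=k$, hence $k=2$
and $R(1)=0$. So a switch gives a factorization (\ref{fact}), with $ux$ as its
middle factor. Conversely, in (\ref{fact}) either $|pu|=1$ or the last digit of
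$u$ is at most $m-2\le k-2$. So (\ref{fact}) is a switch with $x$ empty. This
proves (c).

Suppose $m>k$. Then $m=2\kappa$, where $\kappa=k-1\ge2$. Assume that
$\delta(z)\equiv1\pmod m$ and that $z$ has no switch. Write
$$ z=b_10^{a_1}b_20^{a_2}\cdots $$
with all $b_l\ne0$, and let $p_l$ be the prefix ending at $b_l$. As
$\kappa\nmid\delta(z)$, there is a least $r$ with $b_r\ne\kappa$. In the switches
below, $x$ is empty.

The exponent $a_1$ is odd, since otherwise $u=b_10^{a_1}$ with $p$ empty gives a
switch. Whenever $R(p_l)>0$, the exponent $a_l$ is even, since otherwise $p=p_l$
and $u=0^{a_l}$ give a switch. Now $R(p_r)\equiv-b_r\not\equiv0\pmod\kappa$, so
$a_r$ is even, and hence $r\ge2$. By induction on $l$, for $2\le l<r$ the word
$p_l$ contains an odd number of zeros, so that $R(p_l)=\kappa$ and $a_l$ is even.

If $r=2$, take $p$ empty and $u=b_10^{a_1}b_20^{a_2}$, so that
$S(u)=\kappa+b_2<m$. If $r>2$, take $p=p_{r-1}$ and $u=0^{a_{r-1}}b_r0^{a_r}$, so
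that $S(u)=b_r<\kappa$. In both cases $|u|$ is odd and we have a switch. This
contradiction proves (a).
\qed
\end{proof}

For example, the first lengths missing from ${\bf t}_{4,2}$ are $4,11,13,14,16$,
while no length is missing from ${\bf t}_{3,4}$, or from ${\bf t}_{2,m}$ with
$m\ge3$.

\begin{remark}
\label{tm}
The theorem of \cite{HS} is the case $k=m=2$, where $\delta$ counts zeros. Write
$z=10^{a_1}\cdots10^{a_r}$. There is no factorization (\ref{fact}) with $p$ empty
exactly when $a_1$ is odd and $r\ge2$. A factorization with $p$ nonempty requires
that $p$ end in $1$ and contain an odd number of zeros, and that $u\in0(00)^*$.
Given that $a_1$ is odd and $r\ge2$, there is none exactly when
$a_2,\ldots,a_{r-1}$ are even and $a_r=0$. Then $\delta(z)$ is odd. So $n$ is
missing if and only if $z$ belongs to
$$ 10(00+1)^*1=1(01^*0)^*01^*1 .$$
Adding $2$ turns the suffix $01^j1$ into $10^j1$, and we obtain
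$1(01^*0)^*10^*1$.
\end{remark}

\section{Additional results}
\label{more}

We first show that in case (c) of Theorem~\ref{gtm} the missing lengths form an
infinite set of density zero. In particular, the condition in (a) is necessary as
well as sufficient.

\begin{theorem}
\label{density}
In case (c) of Theorem~\ref{gtm}, the number of missing lengths up to $X$ is
$\Omega(X^a)$ and $O(X^b)$. Here $b=\frac14\log_k(k^4-1)<1$, while $a=1/2$ if
$k=2$, and $a=\log_k(k-m)>0$ if $k>2$.
\end{theorem}

\begin{proof}
Let $y$ be a nonempty prefix of $z$. The values of $\delta$ on $y01$ and $y11$
differ by $1$, so one of these two words, say $p$, has $\rho(p)>0$. If $z$ begins
with $p01$, then $u=0$ gives a factorization (\ref{fact}). So, after the leading
digit, each successive group of four digits can be chosen in at most $k^4-1$ ways.
This is the upper bound.

For $k=2$, the lower bound follows from Remark~\ref{tm}, using the words in
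$10(00+11)^*1$. Let $k>2$. Then $k-1$ is an odd multiple of $m/2$, and it is not
$m/2$ because $m\le k$. Hence $k-m\ge2$. A word whose digits are all at least $m$
has no factorization (\ref{fact}). We can choose all but the last $m$ digits of
such a word freely, and then choose the last $m$ from $\{k-2,k-1\}$ to make
$\delta(z)\equiv1\pmod m$.
\qed
\end{proof}

Here are two applications of Theorem~\ref{main} outside the family
${\bf t}_{k,m}$. The second shows that density zero can fail when the radices grow.

\begin{theorem}
\begin{itemize}
\item[(a)] For every prime $p$ and every $m\ge3$, no length is missing from
$(\nu_p(n!)\bmod m)_{n\ge0}$, where $\nu_p$ is the $p$-adic valuation.
\item[(b)] The lengths missing from the factorial-base digit sum, taken modulo $2$,
have positive upper density.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Legendre's formula we can take $k_i=p$ and $g_i=(p^i-1)/(p-1)$. Then
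$\gamma_i=-1$, and (A) fails.

(b) Merging the radices $2,3,4,\ldots$ gives $k_i=(2i+1)(2i+2)$ and
$g_i=\gamma_i=1$ in $\mathbb Z_2$, so (A) holds. Let $h\ge2$, let $c_0=1$, and let
all the other digits of $z$ be at least $2$. A clear walk cannot read any of these
other digits, and $c_0$ is maximal, so there is no switch. Condition (B) holds for
half of the choices of $c_1$. These words $z$ represent at least a proportion
$\frac14\prod_{i\ge1}(1-2/k_i)>0$ of the integers below $q_h$.
\qed
\end{proof}

Finally, let $f(n)$ be the number of unbordered factors of length $n$ in
${\bf t}_{k,m}$. For $k=m=2$, it was shown in \cite{GMS} that
$\limsup f(n)/n=1$.

\begin{theorem}
\label{count}
If $m\ge k$, then $f(n)\ge n/k^2$ for infinitely many $n$. If $m<k$, then
$f(n)=O(n^\theta)$ for some $\theta<1$.
\end{theorem}

\begin{proof}
The case $m\mid k-1$ is trivial, so assume $m\nmid k-1$. All levels carry the same
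sequence. The critical defect is $(m-1)(k-1)$, and it occurs by (\ref{defects}).

Let $m\ge k$. By Lemma~\ref{runs} there is a good run of span $k$; it is open and
has drift $k$. Consider any good open word of drift $k$, and its $k$ children with
parameter $0$. Each has drift $k$, and is open because $\alpha>1$ or $\beta>1$. Each
is good by Lemma~\ref{rule}, since $\min(A,B)\le k\le m$. After $j$ such steps we
have $k^j$ good open words of span $k^{j+1}$. One more step, with parameter $1-k$,
gives $k^j$ good words of drift $1$ and length $k^{j+2}-k+2$. They are unbordered,
and they are distinct by Lemma~\ref{runs}(b).

Let $m<k$, and let $w_0$ be an unbordered factor of length $n$, where $n-2$ has
$h\ge3$ digits. A low or high word of level $i\le h-3$ has span at least $2k$, and
so is not a run. We therefore have good words $w_i=w_{i+1}(\alpha_i,\beta_i)$ for
$0\le i\le h-3$. The word $w_{h-2}$ has span at most $k^2$, so there are $O(1)$
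choices for it. By (\ref{child}), $N(w_i)$ and $\alpha_i$ determine $\beta_i$ and
$N(w_{i+1})$. It remains to count the sequences $\alpha_0,\ldots,\alpha_{h-3}$.

Given $\alpha_0,\ldots,\alpha_{i-1}$, where $i+m\le h-3$, consider the continuation
in which $\alpha_i$ makes $\beta_i=k$, and
$$\alpha_{i+1}=\cdots=\alpha_{i+m-1}=1,\qquad \alpha_{i+m}=2 .$$
It makes the left end of $w_{i+1}$ critical, so that $\min(A,B)\ge k$ for $w_i$.
Since $1,\ldots,k-1$ cover all residues modulo $m$, this contradicts
Lemma~\ref{rule}. So each successive group of $m+1$ terms can be chosen in at most
$k^{m+1}-1$ ways, and we can take $\theta=\log_k(k^{m+1}-1)/(m+1)$.
\qed
\end{proof}

Allouche and Shallit \cite{AS} proved that ${\bf t}_{k,m}$ is overlap-free if and
only if $m\ge k$. Thus $\limsup f(n)/n>0$ holds exactly for the overlap-free members
of the family.

\section{Further work}

The exponents in Theorems~\ref{density} and~\ref{count} have not been optimized.
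Lemma~\ref{rule} depends only on the drift and the two ends of a good word, so it
should also be useful for finding the exact value of $\limsup f(n)/n$ when $m\ge k$.

\section{Open problems}

Our argument uses the fact that each digit contributes linearly to ${\bf a}[n]$. Is
there a comparable criterion for the sequences $\sum_i\varphi_i(c_i)$, where the
$\varphi_i$ are arbitrary maps into $G$ with $\varphi_i(0)=0$?

Which sets of integers arise as the missing lengths of an automatic sequence?

\end{document}
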